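\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Elementary embeddings in torsion-free hyperbolic groups:\\ a short proof of Perin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perin proved that a torsion-free hyperbolic group is a hyperbolic tower over each of its elementary subgroups. We give a short proof, based on two direct lemmas about maps defined on surfaces. It needs no shortening automorphisms, factor sets, co-Hopf property, pinched quotients or extended floors.
\end{abstract}

\section{Introduction}

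The solution of Tarski's problem \cite{Sel6,KM} shows that a non abelian free factor of a finitely generated free group is an elementary subgroup, in the sense of first-order logic. Perin deduced the converse from the following result.

\begin{thm}[{\cite[Theorem 1.2]{Per}}]\label{Main}
If $H$ is an elementary subgroup of a torsion-free hyperbolic group $G$, then $G$ is a hyperbolic tower based on $H$.
\end{thm}

Roughly, a tower starts from the free product of $H$ with a free group and some closed surface groups. One then repeatedly attaches surfaces along their boundary. Each new group must retract onto the previous one without making the new surface groups abelian (see Definition \ref{Tower}). The subgroup $H$ is not assumed to be finitely generated.

Perin's proof, which builds on Sela's work \cite{Sel6,Sel7}, has two halves. In the first, the shortening argument of Rips and Sela \cite{RS} provides factor sets and a relative co-Hopf property. These are turned into a first-order formula, which produces a non injective \emph{preretraction}. In the second and longer half, this morphism is converted into a floor by pinching curves, passing to minimal and stable preretractions, and treating some surfaces separately with extended floors. Guirardel, Levitt and Sklinos \cite{GLS} later derived Theorem \ref{Main} from a more general theorem on relative cores. They shortened the second half considerably, by means of a theory of boundary-preserving maps and retractable splittings. Their first half still rests on the shortening argument.

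We simplify both halves. Remove floors from $G$ for as long as possible, and let $A$ be an indecomposable free factor, relative to $H$, of the group that remains. Unless $A$ is cyclic or is one of the permitted surface groups, we must show that $A=H$.

The first lemma (Lemma \ref{Short}) says that a morphism from a surface group to $G$ with non abelian image can be replaced by another one, with the same conjugacy classes on the boundary, whose length is linear in that of the boundary. It is proved by drawing one chord in a polygon. As a result, nothing has to be shortened in a limit tree: we only need to know that rigid subgroups fix a point there. Approximating the inclusion of $A$ by morphisms to $H$, we find that some preretraction of $A$ is non injective or takes its values in $H$.

The second lemma (Lemma \ref{Push}) concerns a map from a surface to a space containing a surface $\Xi$. Either a subsurface carries a finite index subgroup of $\pi_1(\Xi)$, or the map can be pushed into the $1$-skeleton of $\Xi$. In the latter case Kurosh's theorem supplies a retraction at once. Since no floor is left, it follows that every preretraction, composed with the retraction of the tower, is an isomorphism onto a conjugate of $A$. The two statements together give $A=H$.

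Several ideas come from earlier work. Preretractions and the definable relation between morphisms are Perin's, and Proposition \ref{Iso} is a variant of \cite[Proposition 6.1]{Per}. From \cite{GLS} we take the idea of treating one surface at a time, through centered splittings and boundary-preserving maps, and the use of mod $2$ Betti numbers. Lemmas \ref{Bottom} and \ref{Descent} have close counterparts there (see \cite[Proposition 4.21]{GLS}) and in \cite[Propositions 5.11 and 5.12]{Per}. Lemma \ref{Push} is in the spirit of Kneser's work on the degree \cite{Kne}. Minimal diagrams on surfaces go back to Ol'shanskii \cite{Ols}, and linear bounds for quadratic equations appear in \cite{KV,DF}; we need a version which preserves non abelianity. In the opposite direction, Debruille \cite{Deb} derives linear bounds from the shortening argument.

No result of \cite{Per} or \cite{GLS} is assumed. Besides classical facts on surfaces and hyperbolic groups, we quote the construction of limit actions on real trees, Rips' structure theorem for them, and the JSJ decomposition (Theorems \ref{Limit}, \ref{Rips} and \ref{JSJ}). The earlier proofs depend on all three.

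Section \ref{LogicSec} contains the logic we need. The length bound is proved in Section \ref{SurfSec}, and Section \ref{LimitSec} deals with limit actions. In Section \ref{MainSec} we prove Theorem \ref{Main} assuming Proposition \ref{NoFloor}, whose proof occupies Sections \ref{IsoSec} and \ref{FloorSec}.

\section{Elementary embeddings}\label{LogicSec}

\begin{defi}\emph{(elementary subgroup)}
A subgroup $H$ of $G$ is elementary if $H$ and $G$ satisfy the same first-order sentences of the language of groups with parameters in $H$.
\end{defi}

\begin{lemma}\label{Approx}
Let $H$ be a countable elementary subgroup of $G$, and let $\mathbf a$ be a tuple in $G$. There are tuples $\mathbf a_n$ in $H$ such that, for every formula $\varphi$ with parameters in $H$, if $G\models\varphi(\mathbf a)$ then $G\models\varphi(\mathbf a_n)$ for all large $n$.
\end{lemma}

\begin{proof}
List these formulas as $\varphi_1,\varphi_2,\dots$ The sentence $\exists\mathbf x\,(\varphi_1\wedge\dots\wedge\varphi_n)$ holds in $G$, hence in $H$. A witness $\mathbf a_n$ in $H$ is also a witness in $G$.
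\end{proof}

\section{Preliminary results on surface groups}\label{SurfSec}

\subsection{Surface groups acting on trees}

Surfaces are compact and connected. A \emph{maximal boundary subgroup} of $\pi_1(\Sigma)$ is a conjugate of the fundamental group of a boundary circle. A surface is \emph{exceptional} if it has Euler characteristic $-1$ and is not a punctured torus. A simple closed curve is \emph{good} if it is two-sided, is not boundary-parallel, and bounds neither a disc nor a M\"obius band. A good curve generates a maximal cyclic subgroup. We use three classical facts about a surface $\Sigma$ with $\chi(\Sigma)<0$.

\begin{itemize}
\item[(S1)] A minimal non trivial action of $\pi_1(\Sigma)$ on a simplicial tree, with cyclic edge stabilizers and elliptic boundary subgroups, is dual to a family of disjoint essential two-sided simple closed curves \cite[Theorem III.2.6]{MS}. In particular $\pi_1(\Sigma)$ is freely indecomposable relative to its boundary subgroups.

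\item[(S2)] There are four exceptional surfaces. The pair of pants and the twice punctured projective plane contain no good curve. The punctured Klein bottle contains one up to isotopy, and its complement is a pair of pants. The closed one is the union of a M\"obius band and a punctured torus, into which every good curve can be isotoped. None of the four carries an arational measured foliation (see \cite{Sch}).

\item[(S3)] If $\Sigma$ is not exceptional, it is filled by good curves: take a good curve and its image under a high power of a pseudo-Anosov map \cite{Pen}. Thus an element lying in no boundary subgroup is hyperbolic in the tree dual to some good curve. Likewise, two distinct maximal boundary subgroups fix distinct vertices in the tree dual to some good curve.
\end{itemize}

\subsection{Short morphisms to a hyperbolic group}

From now on, $G$ is a non cyclic torsion-free hyperbolic group with a word length $|\cdot|$. Every finitely generated group is given a finite generating set. For a morphism $f$ from such a group to $G$, let $|f|$ be the maximal length of the image of a generator. We write $\|g\|$ and $\|f\|$ for the least length of a conjugate of $g$ and of $f$.

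Recall (see \cite[Chapter III.$\Gamma$]{BH}) that the centralizer of a non trivial element of $G$ is cyclic and malnormal, that roots are unique, that virtually solvable subgroups are cyclic, and that retracts of $G$ are hyperbolic. We also have:

\begin{itemize}
\item[(G1)] If $g$ and $g'$ are conjugate, they are conjugate by an element of length $O(|g|+|g'|)$.
\item[(G2)] Suppose that $a$ and $b$ do not commute, and that $x,y\neq1$. Then $x$ does not commute with all of $y,a^{-1}ya,b^{-1}yb$. Nor, for any $t$, does it commute with all of $t,ta,tb$.
\end{itemize}
The first fact is standard. If the second failed, $a$ and $b$ would both lie in the centralizer of $x$.

\begin{lemma}\label{Short}
Let $\Sigma$ be a surface with non empty boundary, and let $c_1,\dots,c_d\in Q=\pi_1(\Sigma)$ represent its boundary circles. There is a constant $C$ with the following property. For every $p:Q\to G$ with non abelian image, there is $p':Q\to G$ with non abelian image such that each $p'(c_i)$ is conjugate to $p(c_i)$ and
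$$|p'|\le C\Big(1+\sum_i\|p(c_i)\|\Big).$$
\end{lemma}

\begin{proof}
A \emph{diagram} is a finite graph $\Gamma\subset\Sigma$ which contains $\partial\Sigma$ and whose complementary faces are open discs, with oriented edges labelled by elements of $G$ of length at most $1$, so that the product around each face is trivial. It defines a morphism $Q\to G$ up to conjugation.

Consider the diagrams with non abelian image whose $i$-th boundary circle reads a shortest word in the conjugacy class of $p(c_i)$ (one edge labelled $1$ if $p(c_i)=1$). Such diagrams exist: take a cell structure with one vertex on each boundary circle, represent $p$ by labels in $G$ with the required values on the boundary, and subdivide. Choose one with the fewest edges.

It has a single face and no vertex of valence one, since otherwise an edge could be erased. So $\chi(\Gamma)=\chi(\Sigma)-1$, and the vertices of valence at least three cut $\Gamma$ into at most $3|\chi(\Gamma)|$ \emph{branches}. Each branch reads a geodesic word or is a single edge. The face therefore maps to a geodesic polygon in the Cayley graph, with at most $6|\chi(\Gamma)|$ sides. By hyperbolicity there is an integer $D\ge1$, depending only on $G$ and $\Sigma$, such that each vertex on a side is within $D$ of a vertex on another side.

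\medskip
\noindent\emph{Claim. Interior branches have length bounded in terms of $G$ and $\Sigma$.}

Let $e$ be a long interior branch. The polygon reads $e\,u\,e^{\pm1}v$, where we use the same letter for a path and its label. A vertex $x$ of $e$ cuts it as $e_{<x}e_{>x}$. Take $x$ so that both parts are longer than $D$. Draw a chord across the face, from $x$ on the first copy of $e$ to a $D$-close vertex $y$ on another side. Labelling it with at most $D$ edges gives a diagram with two faces. The points $x$ and $y$ cut $e$ into at most three segments, and
\begin{equation}\tag{$*$}
\text{a segment with different faces on its two sides has length at most $D$.}
\end{equation}
Indeed, erasing a longer one would contradict minimality.

On the first copy of $e$, the parts $e_{<x}$ and $e_{>x}$ border different faces. By $(*)$ the second copy cannot border a single face, so it contains $y$. If the polygon reads $e\,u\,e\,v$, the faces are bounded by the chord together with $e_{>x}u\,e_{<y}$ and $e_{>y}v\,e_{<x}$ respectively. Then $e_{<x}$ (if $x\le y$) or $e_{>x}$ (if $y\le x$) contradicts $(*)$. So the polygon reads $e\,u\,e^{-1}v$, and one face is bounded by the chord and $e_{>x}u\,e_{>y}^{-1}$. Now $(*)$ applies to the segment between $x$ and $y$, and we obtain
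$$|e_{>x}\,u\,e_{>x}^{-1}|\le 2D.$$
If $e$ is long enough, this element is the same for two vertices $x<x'$. The shorter word $e'=e_{<x}e_{>x'}$ then satisfies $e'ue'^{-1}=eue^{-1}$. So replacing $e$ by $e'$ gives a smaller diagram, and $e=e'z$ in $G$ with $z$ commuting with $u$.

We must still keep the image non abelian. Take the end of $e$ as base point. When this branch is labelled $w$, the image of $\pi_1(\Gamma)$ is
$$L(w)=\langle L_1,w^{-1}L_2w\rangle\quad\text{or}\quad L(w)=\langle L_1,tw\rangle,$$
according to whether the branch separates $\Gamma$ or not. Here $L_1,L_2,t$ do not depend on $w$, and $u\in L_1$. If $u\ne1$, then $L(e')$ is non abelian, for otherwise $L(e)\le\langle L(e'),z\rangle$ would centralize $u$. If $u=1$, any label $w$ gives a diagram. By (G2), $L(w)$ is then non abelian for some $w\in\{1,a,b\}$, where $a,b$ are non commuting generators of $G$. Both cases contradict minimality, and the claim follows.

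\medskip
Thus $\Gamma$ has $O(1+\sum\|p(c_i)\|)$ edges. If we forget vertices of valence two, the pair $(\Sigma,\Gamma)$ is obtained by pairing sides in a polygon with boundedly many sides. After a homeomorphism preserving each oriented boundary circle, $\Gamma$ therefore belongs to a fixed finite list of graphs. In these graphs the generators of $Q$ are represented by loops crossing boundedly many branches. The labels of these loops define $p'$.
\end{proof}

\section{Limit actions}\label{LimitSec}

In this section $A$ is a non cyclic torsion-free hyperbolic group. We assume that it is freely indecomposable relative to a subgroup $H_A$, which is trivial or non abelian.

\begin{defi}\emph{(rigid subgroup)}
A subgroup of $A$ is rigid if it is elliptic in every simplicial $A$-tree in which $H_A$ is elliptic and edge stabilizers are maximal cyclic subgroups of $A$.
\end{defi}

\begin{prop}\label{Small}
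Let $f_n:A\to G$ be morphisms such that
\begin{itemize}
\item[(i)] $|f_n|=\|f_n\|$ tends to infinity;
\item[(ii)] each non trivial element of $A$ is killed by only finitely many $f_n$;
\item[(iii)] for each $h\in H_A$, the conjugacy class of $f_n(h)$ is eventually constant.
\end{itemize}
Then $\|f_n|_R\|=o(|f_n|)$ for every finitely generated rigid subgroup $R$.
\end{prop}

Fix a non principal ultrafilter. Through the $f_n$, the group $A$ acts on the ultralimit of the Cayley graphs of $G$, based at $1$ and rescaled by $1/|f_n|$.

\begin{thm}[{\cite{Bes,Pau}, \cite[Section 4]{RS}, \cite[Section 1]{Sel7}}]\label{Limit}
Under (i) and (ii), this ultralimit is a real tree in which $A$ fixes no point. In its minimal subtree, pointwise stabilizers of arcs are abelian and those of tripods are trivial.
\end{thm}

\begin{thm}[{Rips, Sela; see \cite[Theorem 5.1 and Section 1]{Gui}}]\label{Rips}
Let $A$ act minimally and non trivially on a real tree $Y$, with $H_A$ elliptic and trivial tripod stabilizers. Assume that an arc with non trivial stabilizer has the same stabilizer as its subarcs. Then there is an invariant family of closed subtrees, called pieces, such that two pieces share at most one point and every arc is covered by finitely many pieces. Each piece is one of the following:
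\begin{itemize}
\item an arc;
\item a line on which its stabilizer has dense orbits;
\item the tree dual to an arational measured foliation on a surface, its stabilizer being the fundamental group of this surface.
\end{itemize}
\end{thm}

In a surface piece, arc stabilizers are trivial and the non trivial point stabilizers are the maximal boundary subgroups. The \emph{skeleton} of the family is the simplicial tree whose vertices are the pieces and the points lying in several pieces, with edges given by incidence.

\begin{proof}[Proof of Proposition \ref{Small}]
Let $Y$ be the minimal subtree given by Theorem \ref{Limit}. It suffices to show that $R$ fixes a point of $Y$, whatever the ultrafilter. By Serre's lemma, it is enough to see that each element of $R$ does.

We first check that point stabilizers are closed under taking roots. Fix $k\geq1$, let $g\in G$, and let $g_0$ be a shortest conjugate of $g$. Since $|g_0|$ exceeds the stable length of $g$ by a bounded amount \cite[Chapter 10]{CDP}, we have $|g_0|\le|g^k|+O(1)$. An element conjugating $g_0^k$ to $g^k$ conjugates $g_0$ to $g$, so (G1) gives $|g|=O(1+|g^k|)$. Applied to conjugates of $f_n(a)$, this shows that $a$ fixes every point fixed by $a^k$. In particular, arc stabilizers are trivial or maximal cyclic, and no element flips an arc.

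By (iii) and (G1), each element of $H_A$ has bounded orbits. So finitely generated subgroups of $H_A$ fix a point of $Y$. This point is unique for the non abelian ones, hence $H_A$ is elliptic.

Theorem \ref{Rips} now applies. No piece is a line, since its stabilizer would be solvable and non cyclic. The skeleton $S$ thus has cyclic edge stabilizers. The group $H_A$ is trivial or fixes a vertex of $S$ which is a point of $Y$, because point stabilizers in a piece are cyclic.

Suppose that $g\in R$ is hyperbolic in $Y$. Then either $g$ is a non boundary element of the stabilizer of a surface piece, or $g$ has an axis in $S$. The edges of such an axis have non trivial stabilizers, as $A$ is freely indecomposable relative to $H_A$.

If the axis passes through an arc piece, take one of its edges at this piece, and collapse all edges of $S$ outside its orbit. Otherwise, $g$ preserves a surface piece, or its axis crosses a surface piece through two edges carrying distinct maximal boundary subgroups. By (S2) and (S3), we can refine $S$ along a good curve $\gamma$ of this surface so that $g$ has an axis containing a new edge. We then collapse the old edges. The group $\langle\gamma\rangle$ fixes only one vertex of $S$, so it is maximal cyclic in $A$.

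In each case we get a simplicial tree with maximal cyclic edge stabilizers, in which $H_A$ is elliptic and $g$ is not. This contradicts the rigidity of $R$.
\end{proof}

\section{Elementary embeddings in hyperbolic groups}\label{MainSec}

\subsection{Hyperbolic towers}

A \emph{graph of groups with surfaces} is a finite graph of groups in which some vertices are declared to be of \emph{surface type}. Such a vertex carries $\pi_1(\Sigma)$, where $\chi(\Sigma)<0$ and $\partial\Sigma\neq\emptyset$. Its incident edges correspond bijectively to the boundary circles of $\Sigma$, and carry their fundamental groups.

\begin{defi}\emph{(hyperbolic floor)}
Let $r:M\to M'$ be a retraction onto a subgroup. The triple $(M,M',r)$ is a hyperbolic floor if $M$ has a non trivial decomposition as a graph of groups with surfaces such that:
\begin{itemize}
\item no surface is exceptional, and each edge has exactly one endpoint of surface type;
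\item for some lift of a maximal subtree to the Bass-Serre tree, $M'$ is the free product of the stabilizers $B_1,\dots,B_n$ of its non surface type vertices;
\item surface type vertex groups have non abelian image under $r$.
\end{itemize}
The floor is \emph{relative to $H$} if $H$ lies in some $B_j$.
\end{defi}

\begin{defi}\emph{(hyperbolic tower)}\label{Tower}
The group $G$ is a hyperbolic tower based on $H$ if there are hyperbolic floors $(G^k,G^{k+1},r_k)$ relative to $H$, for $0\le k<m$, with $G^0=G$ and
$$G^m=H*F*S_1*\dots*S_p.$$
Here $m,p\ge0$, the group $F$ is free, and each $S_i$ is the fundamental group of a closed surface with $\chi\le-2$.
\end{defi}

Following \cite{GLS}, we call a graph of groups with surfaces \emph{centered} if it has one surface type vertex, and every edge joins it to another vertex. The other vertex groups are the \emph{base groups}. All our floors will be centered.

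\begin{lemma}\label{Betti}
If $(M,M',r)$ is a centered hyperbolic floor and $M$ is finitely generated, then $\dim\Hom(M',\Z/2)<\dim\Hom(M,\Z/2)$.
\end{lemma}

\begin{proof}
Restriction to $M'$ is onto, so we need a non trivial morphism $M\to\Z/2$ killing $M'$. The quotient of $M$ by the normal closure of $M'$ is the free product of the fundamental groups of the underlying graph and of the surface capped with discs. It maps onto $\Z/2$ unless the graph is a tree and the surface is planar. In that case the surface gives a trivial product of conjugates of non trivial elements, one from each $B_j$. Applying $r$ and projecting to $B_1$ yields a contradiction.
\end{proof}

\begin{setting}\label{Set}
Let $H$ be a non abelian subgroup of $G$. By Lemma \ref{Betti}, there is a sequence of centered hyperbolic floors $(G^k,G^{k+1},r_k)$ relative to $H$, from $G^0=G$ to a group $K=G^m$ which has no such floor structure. Let $r:G\to K$ be the composite retraction. Write a Grushko decomposition relative to $H$ as
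$$K=A_0*A_1*\dots*A_l*F.$$
Thus $A_0$ contains $H$ and is freely indecomposable relative to it, the other $A_i$ are freely indecomposable and non cyclic, and $F$ is free.

Let $A$ be either $A_0$, or another $A_i$ which is not the fundamental group of a closed surface with $\chi\le-2$. Put $H_A=H\cap A$, which is $H$ or is trivial. As a retract of $G$, the group $A$ is hyperbolic.
\end{setting}

We keep this setting for the rest of the paper.

\subsection{JSJ decompositions}

We use the cyclic JSJ decomposition in the form of its tree of cylinders. The reference allows $H_A$ to be infinitely generated.

\begin{thm}[{see \cite[Theorem 9.5 and Sections 5 and 7]{GL}}]\label{JSJ}
Unless $A$ is a closed surface group and $H_A=1$, it has a decomposition as a graph of groups with surfaces, with finitely generated vertex groups and infinite cyclic edge groups, whose tree satisfies:
\begin{itemize}
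\item[(J1)] each edge joins a vertex with non cyclic stabilizer to a vertex with maximal cyclic stabilizer, and distinct vertices have distinct stabilizers;
\item[(J2)] $H_A$ fixes a non surface type vertex.
\end{itemize}
Moreover, non surface type vertex groups are elliptic in all cyclic splittings of $A$ relative to $H_A$.
\end{thm}

We remove the exceptional surfaces using (S2). Pairs of pants and twice punctured projective planes are declared to be of non surface type. A punctured Klein bottle is split into an annulus around its good curve and a pair of pants, both of non surface type. In the case left out by the theorem, the closed surface is exceptional by our choice of $A$. We split it into a M\"obius band, of non surface type, and a punctured torus.

Call the resulting decomposition $\Lambda$. The new cyclic vertex groups are maximal cyclic and contain no old edge group, so (J1) and (J2) hold. In addition:
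\begin{itemize}
\item[(J3)] no surface of $\Lambda$ is exceptional, and the non surface type vertex groups are rigid.
\end{itemize}
Indeed, take an $A$-tree as in the definition of rigidity. Its edge stabilizers are closed under roots. By (S1), the group of an exceptional surface is therefore elliptic, or has a minimal subtree dual to good curves. By (S2), the new non surface type vertex groups are elliptic.

\subsection{Preretractions}

\begin{defi}\emph{(related morphisms, preretraction)}
A morphism $A\to G$ is \emph{non degenerate} if all surface type vertex groups of $\Lambda$ have non abelian image. Two non degenerate morphisms are \emph{related} if, on each non surface type vertex group, they differ by a conjugation in $G$. A \emph{preretraction} is a morphism related to the inclusion.
\end{defi}

Being related is an equivalence relation. The following statement expresses the fact that $K$ has no floor. It involves no logic, and is proved in Section \ref{FloorSec}.

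\begin{prop}\label{NoFloor}
For every preretraction $f:A\to G$, the morphism $r\circ f$ is an isomorphism onto a conjugate of $A$ in $K$.
\end{prop}

\subsection{Using first-order logic to build preretractions}

Let $R_1,\dots,R_s$ be the non surface type vertex groups of $\Lambda$, and set $\lambda(f)=1+\sum_i\|f|_{R_i}\|$.

\begin{lemma}\label{Linear}
Every non degenerate $f:A\to G$ is related to a morphism of length $O(\lambda(f))$, the constant being independent of $f$.
\end{lemma}

\begin{proof}
For each vertex $v$ of $\Lambda$ we choose a morphism $f_v:A_v\to G$ of length $O(\lambda(f))$. At a non surface type vertex, take a shortest conjugate of $f|_{A_v}$. At a surface type vertex, apply Lemma \ref{Short} to $f|_{A_v}$, noting that boundary elements are conjugate into the $R_i$.

The two images of the generator of an edge group are conjugate, and by (G1) they are conjugate by an element of length $O(\lambda(f))$. Conjugate the $f_v$ one after the other by such elements, so that they agree along a maximal subtree. Then send the stable letters to such conjugators. This defines the required morphism.
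\end{proof}

\begin{prop}\label{Logic}
If $H$ is elementary in $G$ and all preretractions $A\to G$ are injective, then some preretraction takes its values in $H$.
\end{prop}

\begin{proof}
Fix a finite presentation of $A$ with generators $\mathbf a$, and identify a morphism $f:A\to G$ with the tuple $f(\mathbf a)$. Vertex groups are finitely generated, so being a non degenerate morphism and being related are first-order conditions. Lemma \ref{Approx} gives non degenerate morphisms $f_n:A\to G$ with values in $H$, which eventually satisfy each formula over $H$ satisfied by the inclusion. Let $f'_n$ be a shortest morphism related to $f_n$.

For $a\neq1$ in $A$, the inclusion satisfies ``no morphism related to $\mathbf x$ kills $a$''. So $f'_n(a)\ne1$ for large $n$. For $h\in H_A$, the inclusion satisfies ``$\mathbf x$ sends $h$ to $h$''. By (J2), $f'_n(h)$ is conjugate to $h$ for large $n$. If $|f'_n|$ tended to infinity along a subsequence, Proposition \ref{Small} and (J3) would give $\lambda(f'_n)=o(|f'_n|)$, contrary to Lemma \ref{Linear}.

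So there are only finitely many distinct $f'_n$, and infinitely many $f_n$ are related to a single $f_N$. The formula ``$\mathbf x$ is not related to $f_N$'' has its parameters in $H$ and fails for infinitely many $f_n$. It therefore fails for the inclusion. Thus $f_N$ is a preretraction.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{Main}]
A cyclic group has no proper elementary subgroup, so we may assume that $G$ is non abelian. Then so is $H$, and we are in Setting \ref{Set}.

By Proposition \ref{NoFloor}, all preretractions $A\to G$ are injective. By Proposition \ref{Logic}, one of them, say $f$, takes its values in $H$. Then $r\circ f=f$, so Proposition \ref{NoFloor} gives $g\in K$ with
$$gAg^{-1}=f(A)\le H\le A_0.$$
In the free product $K$, this forces $A=A_0$ and $g\in A_0$, whence $H=A_0$. As this holds for every permitted choice of $A$, the groups $A_1,\dots,A_l$ are fundamental groups of closed surfaces with $\chi\le-2$. So $K$ has the form required in Definition \ref{Tower}.
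\end{proof}

\section{A property of JSJ decompositions}\label{IsoSec}

Let $Q$ be a surface type vertex group of $\Lambda$. A morphism $Q\to K$ is \emph{standard} if, up to conjugation in $K$, it is an automorphism of $Q$ which permutes the maximal boundary subgroups.

\begin{prop}\label{Iso}
Suppose that $f:A\to K$ is a conjugation on each non surface type vertex group of $\Lambda$, and is standard on each surface type vertex group. Then $f$ is an isomorphism onto a conjugate of $A$.
\end{prop}

\begin{proof}
Let $T$ be the tree of $\Lambda$. Each vertex stabilizer is sent into a conjugate of $A$. Since $A$ is malnormal in $K$ and $f$ is injective on edge groups, this conjugate is the same for adjacent vertices, hence for all vertices. We may assume that it is $A$. By malnormality again, $f(A)\le A$, and each $f(A_v)$ is conjugate to $A_v$ in $A$.

Let $\tau(v)$ be the vertex with stabilizer $f(A_v)$. It is unique by (J1), and lies in the orbit of $v$. We have $\tau(av)=f(a)\tau(v)$. If $A_v$ is non cyclic, $f$ sends the stabilizers of the edges at $v$ bijectively to those of the edges at $\tau(v)$. By (J1), such a stabilizer determines the other endpoint of its edge, as the vertex whose stabilizer is the maximal cyclic group containing it. So $\tau$ is simplicial, satisfies $f(A_e)=A_{\tau(e)}$, and is bijective on the edges at $v$. In particular it permutes the finitely many orbits of edges.

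If $A_w$ is cyclic, $\tau$ therefore matches the orbits of edges at $w$ with those at $\tau(w)$. On each orbit it is the bijection $A_w/A_e\to A_{\tau(w)}/A_{\tau(e)}$ induced by $f$. Thus $\tau$ is locally bijective, so it is an automorphism of $T$.

The kernel of $f$ fixes every vertex, hence is trivial. Given $a\in A$ and a vertex $v$, we can write $a\tau(v)=\tau(a'v)$ with $a'\in A$. Then $a\in f(a')f(A_v)$, so $f(A)=A$.
\end{proof}

\section{From preretractions to hyperbolic floors}\label{FloorSec}

\subsection{Pushing a map off a surface}

\begin{lemma}\label{Push}
Let $M\le G$ have a centered decomposition with surface $\Xi$ and base groups $B_1,\dots,B_n$. Let $\Sigma$ be a surface with non empty boundary, whose boundary circles are represented by $c_1,\dots,c_d\in Q=\pi_1(\Sigma)$. Let $p:Q\to M$ have non abelian image, with each $p(c_i)$ conjugate to a non trivial element $b_i\in B_{j(i)}$. If all the $j(i)$ are equal, assume that $B_{j(1)}$ is non abelian. Then one of the following holds.
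\begin{itemize}
\item[(a)] There is a subsurface $P$ of the interior of $\Sigma$, no boundary circle of which bounds a disc in $\Sigma$, such that $p|_{\pi_1(P)}$ is induced up to conjugation by a map $(P,\partial P)\to(\Xi,\partial\Xi)$ whose image in $\pi_1(\Xi)$ has finite index.
\item[(b)] There is a morphism $q$ from $Q$ to the abstract free product $B=B_1*\dots*B_n$, with non abelian image, which sends some conjugate $c'_i$ of each $c_i$ to a $B_{j(i)}$-conjugate of $b_i$. Moreover, if $q$ is injective then $p(Q)$ is conjugate into a base group.
\end{itemize}
\end{lemma}

\begin{proof}
Write $M=\pi_1(X)$, where $X$ is obtained by joining the boundary circles of $\Xi$ by annuli to complexes $X_j$ with fundamental groups $B_j$. Represent $p$ by a map $\phi:\Sigma\to X$ sending the $i$-th boundary circle to a loop of $X_{j(i)}$ which represents $b_i$. Choose $\phi$ transverse to $\partial\Xi$, with as few circles as possible in $\phi^{-1}(\partial\Xi)$. None of these circles bounds a disc. Otherwise, since the components of $\partial\Xi$ are $\pi_1$-injective, we could send this disc into $\partial\Xi$ and then push it off.

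Assume that (a) fails, and triangulate $\Xi$. For each component $P$ of $\phi^{-1}(\Xi)$, the map $\phi|_P$ lifts to a connected cover of $\Xi$ of infinite degree, where it lands in a finite subcomplex. If this subcomplex has triangles, one of them shares an edge with a triangle outside it, and can be collapsed from this interior edge. By repeating this, we homotope $\phi|_P$ into the $1$-skeleton of $\Xi$, relative to $\partial P$.

Now $\phi$ lands in the space obtained from $X$ by deleting the open triangles of $\Xi$. Its fundamental group is $B*F'$ with $F'$ free. So $p$ factors through a morphism $\hat p:Q\to B*F'$ with $\hat p(c_i)$ conjugate to $b_i$. By Kurosh's theorem,
$$\hat p(Q)=L_1*\dots*L_s,$$
where each $L_k$ is either infinite cyclic, or is the non trivial intersection of $\hat p(Q)$ with a conjugate of some $B_j$. Moreover each $\hat p(c_i)$ is conjugate, \emph{within} $\hat p(Q)$, into a factor of the second kind. Choose a conjugate $c'_i$ of $c_i$ which $\hat p$ sends into that factor.

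Define $\psi:\hat p(Q)\to B$ by conjugating each factor of the second kind back into its $B_j$, and by embedding the other factors arbitrarily. Put $q=\psi\circ\hat p$. The element $q(c'_i)$ lies in a factor $B_j$ and is conjugate to $b_i$ in $B*F'$. It is therefore a $B_{j(i)}$-conjugate of $b_i$.

Suppose that $q(Q)$ is abelian. Then $s\ge2$, all the $j(i)$ have the same value $j$, and $q(Q)\le B_j$. As $B_j$ is non abelian, (G2) allows us to make the image non abelian by conjugating $\psi|_{L_1}$ by an element of $B_j$. This preserves the condition on the $q(c'_i)$.

Finally, if $q$ is injective then so is $\hat p$, and $s=1$ by (S1). The non abelian group $L_1$ is then conjugate into some $B_j$, and so is $p(Q)$.
\end{proof}

\subsection{Proof of Proposition \ref{NoFloor}}

Let $Q=\pi_1(\Sigma)$ be a surface type vertex group of $\Lambda$, with boundary circles represented by $c_1,\dots,c_d$. Call a morphism $Q\to G^k$ \emph{admissible} if it has non abelian image and sends each $c_i$ to a conjugate of itself. Since $G^k$ is a retract of $G$, conjugacy in $G^k$ and in $G$ agree.

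\begin{lemma}\label{Bottom}
Every admissible morphism $p:Q\to K$ is standard.
\end{lemma}

\begin{proof}
Write $K=A*K'$, where $K'$ is the product of the other factors. Join $K'$ to a non surface type vertex of $\Lambda$ by an edge with trivial group, and collapse all edges not adjacent to the vertex of $Q$. We get a centered decomposition of $K$ with surface $\Sigma$. By (J2), the non abelian group $H$ is conjugate into a base group. The decomposition is non trivial, because $Q$ and $H$ fix different vertices of its tree and fix no edge.

Apply Lemma \ref{Push} with $\Xi=\Sigma$, taking for $b_i\in B_{j(i)}$ the element to which the $i$-th boundary circle is attached. Every index occurs among the $j(i)$, so the hypothesis on base groups holds.

\medskip
\noindent\emph{Case (a).} Up to conjugation, $p(\pi_1(P))$ has finite index $\nu$ in $Q$. Comparing ranks of free groups gives $\chi(P)\le\nu\chi(\Sigma)$. No component of $\Sigma\setminus P$ is a disc, so $\chi(P)\ge\chi(\Sigma)$. Hence $\nu=1$, the components of $\Sigma\setminus P$ are annuli or M\"obius bands, and $\pi_1(P)\to Q$ is an isomorphism by the Hopf property.

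The boundary circles of $P$ represent pairwise non conjugate maximal cyclic subgroups of $\pi_1(P)$. They are thus sent with degree $\pm1$ to distinct boundary circles of $\Sigma$, and there are at most $d$ of them. But each of the $d$ boundary circles of $\Sigma$ is joined to one of them by a complementary annulus. So $P$ is the complement of a collar of $\partial\Sigma$, and $p$ is standard.

\medskip
\noindent\emph{Case (b).} We construct a floor. In the Bass-Serre tree, $c'_i$ generates the stabilizer of an edge joining the vertex $v$ of $Q$ to a vertex $w_i$. By the choice of $b_i$ and the property of $q$, there is $g_i\in K$ which sends $w_i$ to the vertex of $B_{j(i)}$ and satisfies $g_ic'_ig_i^{-1}=q(c'_i)$ in $B_{j(i)}$.

Number the circles so that $j(i)=i$ for $i\le n$. Then $v,w_1,\dots,w_n$ span a lift of a maximal subtree, with stable letters $t_i=g_{j(i)}^{-1}g_i$ for $i>n$. For $j\le n$, let $\theta_j:K_{w_j}\to B_j$ be conjugation by $g_j$. Define $\rho:K\to B$ to be $q$ on $Q$, to be $\theta_j$ on $K_{w_j}$, and to kill the $t_i$. The edge relations are respected, since
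$$\theta_i(c'_i)=q(c'_i)\quad(i\le n),\qquad \theta_{j(i)}(t_ic'_it_i^{-1})=q(c'_i)\quad(i>n).$$
The isomorphisms $\theta_j^{-1}$ define a section $\sigma:B\to K$ of $\rho$. So $\sigma\circ\rho$ retracts $K$ onto $K_{w_1}*\dots*K_{w_n}$, and $Q$ has non abelian image. The surface $\Sigma$ is not exceptional, so this is a centered hyperbolic floor. After conjugating it, we may assume that $H$ lies in some $K_{w_j}$. This contradicts the choice of $K$.
\end{proof}

\begin{lemma}\label{Descent}
If $p:Q\to G^k$ is admissible, then $r\circ p$ is standard.
\end{lemma}

\begin{proof}
We use downward induction on $k$, the case $k=m$ being Lemma \ref{Bottom}. For $k<m$, it suffices to prove that $r_k\circ p$ has non abelian image, since it is then admissible.

Let $\Xi$ be the surface of the floor $(G^k,G^{k+1},r_k)$, and write $G^{k+1}=B_1*\dots*B_n$. As $A\le G^{k+1}$ is freely indecomposable relative to $H_A$, it is conjugate into some $B_j$, which is thus non abelian. Apply Lemma \ref{Push} with $b_i\in B_j$ conjugate to $c_i$.

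In case (a), $r_k(p(Q))$ contains a finite index subgroup of a conjugate of the non abelian group $r_k(\pi_1(\Xi))$. It is therefore non abelian. In case (b), the morphism $q:Q\to G^{k+1}$ is admissible, hence injective by induction. So $p(Q)$ lies in a conjugate of a base group, on which $r_k$ is injective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{NoFloor}]
Let $f:A\to G$ be a preretraction. Its restriction to a surface type vertex group is admissible, so $r\circ f$ is standard on this group by Lemma \ref{Descent}. On each of the other vertex groups, $r\circ f$ is a conjugation by an element of $K$. We conclude by Proposition \ref{Iso}.
\end{proof}

\begin{thebibliography}{CDP90}

\bibitem[Bes88]{Bes} M. Bestvina, \emph{Degenerations of the hyperbolic space}, Duke Math. J. 56 (1988).

\bibitem[BH99]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

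\bibitem[CDP90]{CDP} M. Coornaert, T. Delzant and A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem[Deb26]{Deb} C. Debruille, \emph{Elementarily bounded groups}, arXiv:2612.32379.

\bibitem[DF15]{DF} A. Duncan and S. Fulthorp, \emph{Orientable and non-orientable genus $n$ Wicks forms over hyperbolic groups}, arXiv:1509.01308.

\bibitem[GL17]{GL} V. Guirardel and G. Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque 395 (2017).

\bibitem[GLS20]{GLS} V. Guirardel, G. Levitt and R. Sklinos, \emph{Towers and the first-order theory of hyperbolic groups}, arXiv:2007.14148.

\bibitem[Gui08]{Gui} V. Guirardel, \emph{Actions of finitely generated groups on $\mathbb R$-trees}, Ann. Inst. Fourier 58 (2008).

\bibitem[KM06]{KM} O. Kharlampovich and A. Myasnikov, \emph{Elementary theory of free non-abelian groups}, J. Algebra 302 (2006).

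\bibitem[Kne30]{Kne} H. Kneser, \emph{Die kleinste Bedeckungszahl innerhalb einer Klasse von Fl\"achenabbildungen}, Math. Ann. 103 (1930).

\bibitem[KV11]{KV} O. Kharlampovich and A. Vdovina, \emph{Linear estimates for solutions of quadratic equations in free groups}, arXiv:1107.2843.

\bibitem[MS84]{MS} J. Morgan and P. Shalen, \emph{Valuations, trees, and degenerations of hyperbolic structures, I}, Ann. of Math. 120 (1984).

\bibitem[Ols89]{Ols} A. Yu. Ol'shanskii, \emph{Diagrams of homomorphisms of surface groups}, Sibirsk. Mat. Zh. 30 (1989).

\bibitem[Pau88]{Pau} F. Paulin, \emph{Topologie de Gromov \'equivariante, structures hyperboliques et arbres r\'eels}, Invent. Math. 94 (1988).

\bibitem[Pen88]{Pen} R. Penner, \emph{A construction of pseudo-Anosov homeomorphisms}, Trans. Amer. Math. Soc. 310 (1988).

\bibitem[Per11]{Per} C. Perin, \emph{Elementary embeddings in torsion-free hyperbolic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011); erratum, 46 (2013). We refer to the corrected version, arXiv:0903.0945.

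\bibitem[RS94]{RS} E. Rips and Z. Sela, \emph{Structure and rigidity in hyperbolic groups I}, Geom. Funct. Anal. 4 (1994).

\bibitem[Sch82]{Sch} M. Scharlemann, \emph{The complex of curves on non-orientable surfaces}, J. London Math. Soc. 25 (1982).

\bibitem[Sel06]{Sel6} Z. Sela, \emph{Diophantine geometry over groups VI: the elementary theory of a free group}, Geom. Funct. Anal. 16 (2006).

\bibitem[Sel09]{Sel7} Z. Sela, \emph{Diophantine geometry over groups VII: the elementary theory of a hyperbolic group}, Proc. London Math. Soc. 99 (2009).

\end{thebibliography}

\end{document}
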